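\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[Marcinkiewicz-Zygmund inequalities and density]
{Marcinkiewicz-Zygmund inequalities: an elementary proof of the density conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\T}{\mathbb T}
\newcommand{\ZZ}{\mathcal Z}
\renewcommand{\P}{\mathcal P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the density theorems of
Ortega-Cerd\`a and Saludes for Marcinkiewicz-Zygmund families on the circle.
One application of Jensen's formula gives the sufficiency for all
$1\le p\le\infty$. One explicit polynomial gives both the necessity and the
strict inequality for $p=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\P_n$ be the space of holomorphic polynomials of degree at most $n$.
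Marcinkiewicz and Zygmund \cite{MZ37} showed that, for $1<p<\infty$, the mean of
$|q|^p$ over the unit circle $\T$ is comparable to its mean over the roots of
unity of order $n+1$, with constants that depend neither on $q\in\P_n$ nor on
$n$. One may ask which other points can take the place of the roots of unity.

A \emph{triangular family} $\ZZ$ is a sequence of sets
$\ZZ(n)=\{z_{n,0},\ldots,z_{n,m_n}\}\subset\T$, $n\ge1$. As in \cite{OS07}, it is
understood that $m_n\ge n$, since otherwise some nonzero $q\in\P_n$ vanishes on
$\ZZ(n)$.

\begin{definition}
Let $1\le p<\infty$. The family $\ZZ$ is an \emph{M-Z family for $L^p$} if there
is a constant $C$ such that, for every $n$ and every $q\in\P_n$,
\[
\frac{C^{-1}}{m_n}\sum_{\zeta\in\ZZ(n)}|q(\zeta)|^p\le
\int_0^{2\pi}|q(e^{i\theta})|^p\,d\theta\le
\frac{C}{m_n}\sum_{\zeta\in\ZZ(n)}|q(\zeta)|^p .
\]
For $p=\infty$ the requirement is $\max_\T|q|\le C\max_{\ZZ(n)}|q|$.
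\end{definition}

Ortega-Cerd\`a and Saludes \cite[Theorems 5 and 6]{OS07} proved that, for a
separated family, this property is decided by a lower density, except possibly
at the critical value. For $p=\infty$ they also showed that the critical value
is excluded. These are the counterparts of theorems of Beurling \cite{Beu89} and
Landau \cite{Lan67} on band-limited functions. In \cite{OS07} the sufficiency is
deduced from Beurling's theorem by duality and interpolation between exponents.
The necessity is reduced to $p=2$, where it follows from a trace estimate for
frames in the manner of Ramanathan and Steger \cite{RS95}. The critical case
rests on Beurling's theory of weak limits. On the real line several of these
steps have since been simplified, by Nitzan and Olevskii \cite{NO12} and by
Olevskii and Ulanovskii \cite{OU12,OU15a,OU15b,OU18}.

Our aim is a direct proof of both results, which appear below as
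Theorems~\ref{density} and~\ref{strict}. It uses no sampling theorem, weak
limit, duality or Hilbert space argument. The tools are Jensen's formula,
Lagrange interpolation, Bernstein's inequality and the subharmonicity of $|q|^p$.

There are two ideas. Beurling applied Jensen's formula to a limit function that
vanishes at the sampling points. We apply it to $q$ itself, after subtracting a
Lagrange interpolant at a bounded number of points. The outcome is a pointwise
inequality that can be integrated in any $L^p$. For the converse, we wrap a
sparse arc slightly more than once around the circle and take the polynomial
that vanishes at the images of its sampling points. Because of the overlap, its
maximum is attained well inside the arc, and this is all that we need to know
about its size.

Section~\ref{metric} contains the proofs. In Section~\ref{line} we compare them
with the arguments available on the line and say what has been borrowed.

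\section{Metric conditions}\label{metric}

We write $\|q\|_p$ for the norm in $L^p(\T,d\theta)$. The constants implicit in
$\lesssim$ and $\simeq$ never depend on $n$ or $q$. We shall use Bernstein's
inequality in its original form \cite[Chapter X]{Zyg}:
$\|q'\|_\infty\le n\|q\|_\infty$ for $q\in\P_n$. Two other classical estimates
are collected in the first lemma.

\begin{lemma}\label{prelim}
Let $q\in\P_n$ and $1\le p\le\infty$. For every complex $c\neq0$,
\begin{equation}\label{dilation}
\|q(c\,\cdot)\|_p\le\max(1,|c|)^n\,\|q\|_p .
\end{equation}
If $p<\infty$, $0<\delta\le 1$, and the points of $X\subset\T$ are at mutual
distance at least $\delta/n$, then
\begin{equation}\label{PP}
\frac1n\sum_{\zeta\in X}|q(\zeta)|^p\le C_{p,\delta}\,\|q\|_p^p .
\end{equation}
\end{lemma}

\begin{proof}
The integral means of a holomorphic function increase with the radius. This is
\eqref{dilation} for $|c|\le1$, and applied to $z^nq(1/z)$ it gives the case
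$|c|>1$. For \eqref{PP}, bound $|q(\zeta)|^p$ by the average of $|q|^p$ over the
disk of center $\zeta$ and radius $\delta/(2n)$. These disks are disjoint and lie
in the annulus $||z|-1|<1/n$. By \eqref{dilation}, the area integral of $|q|^p$
over this annulus is at most $4e^p\|q\|_p^p/n$.
\end{proof}

\begin{definition}
The family $\ZZ$ is \emph{separated} if, for some $\delta\in(0,1]$ and all $n$,
the points of $\ZZ(n)$ are at mutual distance at least $\delta/n$. Its
\emph{lower density} is
\[
D^-(\ZZ)=\liminf_{R\to\infty}\frac{k(R)}R,\qquad
k(R)=\liminf_{n\to\infty}\ \min_{|I|=R/n}\#(\ZZ(n)\cap I),
\]
where $I$ runs over the open arcs of $\T$ of length $R/n$.
\end{definition}

For a separated family $D^-(\ZZ)$ is finite and $n\le m_n\le2\pi n/\delta$. Hence
the M-Z property says that $\|q\|_p\simeq\|q\mid\ZZ(n)\|_p$ on $\P_n$, where
\[
\|q\mid\ZZ(n)\|_p=\Bigl(\frac1n\sum_{\zeta\in\ZZ(n)}|q(\zeta)|^p\Bigr)^{1/p},
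\qquad \|q\mid\ZZ(n)\|_\infty=\max_{\ZZ(n)}|q| .
\]
To look at $\ZZ(n)$ from a point $w\in\T$ we use the set
\[
\Lambda_n(w)=\{x\in(-\pi n,\pi n]:\ we^{ix/n}\in\ZZ(n)\},
\]
whose points are at mutual distance at least $\delta$.

\begin{theorem}[Ortega-Cerd\`a and Saludes]\label{density}
Let $\ZZ$ be a separated family. If $D^-(\ZZ)>1/(2\pi)$, then $\ZZ$ is an M-Z
family for every $p\in[1,\infty]$. If $\ZZ$ is an M-Z family for some
$p\in[1,\infty]$, then $D^-(\ZZ)\ge1/(2\pi)$.
\end{theorem}

\begin{proof}[Proof of the sufficiency]
In view of \eqref{PP}, it is enough to show that
$\|q\|_p\lesssim\|q\mid\ZZ(n)\|_p$. Since $m_n\ge n$, both sides are norms on the
finite-dimensional space $\P_n$, so we may disregard finitely many $n$.

Choose $d>1/(2\pi)$ and $L>0$ such that, for large $n$, every open arc of length
$L/n$ contains at least $dL$ points of $\ZZ(n)$. As $2d>1/\pi$, we can fix $R>1$
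with
\[
2d(R-1)-dL\log R\ge R/\pi+\log2 .
\]
Let $n>R$ be large, $q\in\P_n$ and $w\in\T$. Let $x_1,\ldots,x_k$ be the points of
$\Lambda_n(w)\cap(-R,R)$, so that $k\le2R/\delta+1$. For $t\le R$, the number
$N(t)$ of them in $(-t,t)$ is at least $dL\lfloor 2t/L\rfloor\ge d(2t-L)$. Using
this bound for $1\le t\le R$, we get
\begin{equation}\label{product}
\prod_{j=1}^k\frac{|x_j|}R=\exp\Bigl(-\int_0^R\frac{N(t)}t\,dt\Bigr)
\le\frac12\,e^{-R/\pi}.
\end{equation}

Consider the entire function $F(u)=q(we^{iu/n})$ and put $S(w)=\max_j|F(x_j)|$.
Let $\ell$ be the polynomial of degree less than $k$ that agrees with $F$ at
$x_1,\ldots,x_k$. By Lagrange's formula,
\[
|\ell(u)|\le k(2R/\delta)^{k-1}S(w)\le A\,S(w),\qquad |u|\le R,
\]
where $A$ depends only on $R$ and $\delta$.

The function $G=F-\ell$ vanishes at every $x_j$, and
$\varphi(t)=R\max(0,-\sin t)$ has mean $R/\pi$ on $[0,2\pi]$. Jensen's formula,
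\eqref{product} and the inequality between geometric and arithmetic means give
\[
|G(0)|\le\frac12\exp\Bigl(\int_0^{2\pi}
\bigl(\log|G(Re^{it})|-\varphi(t)\bigr)\frac{dt}{2\pi}\Bigr)
\le\frac12\int_0^{2\pi}|G(Re^{it})|\,e^{-\varphi(t)}\frac{dt}{2\pi}.
\]
(If $G(0)=0$ there is nothing to prove.) With $c_t=\exp(iRe^{it}/n)$, it follows
that
\begin{equation}\label{pointwise}
|q(w)|\le\frac12\int_0^{2\pi}|q(c_tw)|\,e^{-\varphi(t)}\frac{dt}{2\pi}+2A\,S(w),
\qquad w\in\T .
\end{equation}

Now take $L^p$ norms in $w$. Since $\max(1,|c_t|)^n=e^{\varphi(t)}$, Minkowski's
inequality and \eqref{dilation} yield
\[
\|q\|_p\le\tfrac12\|q\|_p+2A\|S\|_p .
\]
A given $\zeta\in\ZZ(n)$ takes part in the maximum defining $S(w)$ only when $w$
lies in an arc of length $2R/n$. Thus $\|S\|_p\le(2R)^{1/p}\|q\mid\ZZ(n)\|_p$, and
therefore $\|q\|_p\le4A(2R)^{1/p}\|q\mid\ZZ(n)\|_p$ for all $1\le p\le\infty$.
\end{proof}

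The converse depends on the following construction, in which the M-Z property
plays no role.

\begin{lemma}\label{wrap}
Let $\ZZ$ be separated, $a=2\pi D^-(\ZZ)$ and $r\ge1$. For infinitely many $n$
there are a point $w\in\T$ and a polynomial $f$ of degree at most $an$ such that
$f(w)=\|f\|_\infty=1$ and
\[
|f(we^{ix/n})|\le r^{-2}\qquad\text{for all }x\in\Lambda_n(w)\cap(-r,r).
\]
\end{lemma}

\begin{proof}
By the definition of the density, we can fix $R>2r$ such that $k=k(R)$ and
$T=R-2r$ satisfy
\begin{equation}\label{choice}
|a-2\pi k/T|<r^{-3}.
\end{equation}
A bounded sequence of integers takes the value of its lower limit infinitely
often. So for infinitely many $n>R$ some interval $(b,b+R)$ contains exactly $k$
numbers $y_1,\ldots,y_k$ with $e^{iy_j/n}\in\ZZ(n)$. If $k=0$, take $f=1$ and
$w=e^{i(b+R/2)/n}$. Otherwise let
\[
P(z)=\prod_{j=1}^k\bigl(z-e^{2\pi iy_j/T}\bigr).
\]
The interval $[b+r,b+R-r]$ has length $T$, so it contains a number $y$ such that
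$|P|$ attains its maximum over $\T$ at $\xi=e^{2\pi iy/T}$. Put $w=e^{iy/n}$ and
\[
Q(z)=\frac{P(\xi z)}{P(\xi)},\qquad m=\lfloor an/k\rfloor,\qquad
f(z)=Q\bigl((\bar wz)^m\bigr).
\]
Then $\deg f\le km\le an$ and $f(w)=\|f\|_\infty=\|Q\|_\infty=1$.

If $x\in\Lambda_n(w)\cap(-r,r)$, then $y+x$ is one of the $y_j$, so
$Q(e^{2\pi ix/T})=0$. Bernstein's inequality for $Q\in\P_k$ gives
\[
|f(we^{ix/n})|=\bigl|Q(e^{imx/n})-Q(e^{2\pi ix/T})\bigr|
\le r\Bigl|\frac{km}n-\frac{2\pi k}T\Bigr|
\le r\Bigl(\frac kn+\Bigl|a-\frac{2\pi k}T\Bigr|\Bigr).
\]
By \eqref{choice}, this is at most $r^{-2}$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{density}]
An M-Z family for any exponent $p$ satisfies
\begin{equation}\label{weak}
\|q\|_\infty\lesssim\sum_{\zeta\in\ZZ(n)}|q(\zeta)|,\qquad q\in\P_n .
\end{equation}
This is clear for $p=\infty$. For $p<\infty$, inequality \eqref{PP} with $X$ a
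single point gives
$\|q\|_\infty^p\lesssim n\|q\|_p^p\lesssim\sum|q(\zeta)|^p
\le\bigl(\sum|q(\zeta)|\bigr)^p$.

Suppose that $2\pi D^-(\ZZ)=1-2\varepsilon$ with $\varepsilon>0$. Given $r\ge1$,
take $n$, $w$ and $f$ from Lemma~\ref{wrap}. Let $s=\lceil\varepsilon n\rceil$ and
\[
K(z)=\Bigl(\frac{1+z+\cdots+z^{s-1}}s\Bigr)^2,\qquad q(z)=f(z)K(\bar wz).
\]
Then $\deg K\le2\varepsilon n$, so $q\in\P_n$, and $q(w)=1$. Moreover
$|K(e^{ix/n})|\le\min\bigl(1,\pi^2/(\varepsilon x)^2\bigr)$ for $|x|\le\pi n$.
By \eqref{weak} and the separation,
\[
1\lesssim\sum_{x\in\Lambda_n(w),\,|x|<r}\frac1{r^2}
+\sum_{x\in\Lambda_n(w),\,|x|\ge r}\frac{\pi^2}{\varepsilon^2x^2}
\lesssim\frac1r,
\]
with constants independent of $r$. This is false for large $r$.
\end{proof}

At the critical density the degree leaves no room for the factor $K$. Difference
quotients of $f$ also decay, however, and they do not raise the degree. For
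$p=\infty$ this is enough.

\begin{theorem}[Ortega-Cerd\`a and Saludes]\label{strict}
A separated family $\ZZ$ is an M-Z family for $L^\infty$ if and only if
$D^-(\ZZ)>1/(2\pi)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{density}, it remains to exclude an M-Z family for $L^\infty$ with
$D^-(\ZZ)=1/(2\pi)$. Suppose that $\ZZ$ is one, with constant $C$. Its density is
positive, so there is $L>0$ such that, for large $n$, every open arc of length
$L/n$ meets $\ZZ(n)$.

Fix an integer $M\ge1$. For each large $r>2(M+1)L$, take $n\ge r$, $w$ and
$f\in\P_n$ from Lemma~\ref{wrap}. After a rotation we may assume that $w=1$. For
$j=1,\ldots,M$ choose $\zeta_j=e^{ix_j/n}\in\ZZ(n)$ with $jL<x_j<(j+1)L$, and
define
\[
h_j(z)=\frac{f(z)-f(\zeta_j)}{n(z-\zeta_j)},\qquad g=h_1+\cdots+h_M\in\P_n .
\]
Below, $o(1)$ refers to $r\to\infty$ with $M$ fixed.

By Bernstein's inequality, $|h_j(\zeta_j)|=|f'(\zeta_j)|/n\le1$. Let
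$\zeta=e^{ix/n}$, $x\in\Lambda_n(1)$, be any other point of $\ZZ(n)$. If $|x|<r$,
then $|h_j(\zeta)|\le2/(\delta r^2)$. If $|x|\ge r$, then
\[
n|\zeta-\zeta_j|\ge n|\zeta-1|-x_j\ge2r/\pi-r/2\ge r/8,
\]
and so $|h_j(\zeta)|\le16/r$. As the $\zeta_j$ are distinct, we conclude that
$\max_{\ZZ(n)}|g|\le1+o(1)$.

On the other hand, $f(1)=1$, $|f(\zeta_j)|\le r^{-2}$ and
$n(1-\zeta_j)=-ix_j+o(1)$, so $h_j(1)=i/x_j+o(1)$. Hence
\[
\frac1L\sum_{j=1}^M\frac1{j+1}\le\sum_{j=1}^M\frac1{x_j}
=|g(1)|+o(1)\le C+o(1).
\]
Letting $r\to\infty$, we find that $\sum_{j=1}^M1/(j+1)\le CL$ for every $M$. This
contradicts the divergence of the harmonic series.
\end{proof}

\section{The real line}\label{line}

The shortest route to Theorems~\ref{density} and~\ref{strict} that we can
assemble from the literature goes through band-limited functions. Besides the
transfer between the circle and the line, it has four stages.
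\begin{itemize}
\item Beurling's sufficient condition for bounded functions, with uniform
constants, proved by weak limits and Jensen's formula \cite{Beu89}.
\item The passage between exponents at the cost of a slightly larger spectrum.
An elementary proof for the exponents $2$ and $\infty$ is in
\cite[Theorem 2.1]{OU12}.
\item Landau's necessary condition in $L^2$, by \cite{RS95} or \cite{NO12}.
\item The strict inequality, either from the stability of sampling under a small
increase of the type, again proved by weak limits (see \cite{Beu89} and
\cite[Section 5.2]{OU15b}), or from the sharp estimates of sampling constants in
\cite{OU15a,OU18}.
\end{itemize}
Here inequality \eqref{pointwise} replaces the first two stages.
Lemma~\ref{wrap}, with the two test polynomials built from it, replaces the last
two. No transfer is needed.

Several ingredients come from this earlier work. The comparison of density and
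growth through Jensen's formula is the one in \cite{Beu89}, and proofs of
sufficiency without weak limits are known in other spaces of holomorphic
functions \cite{BO95}. Localizing with a kernel of small degree is standard and is
used in \cite{OS07,OU12}. Gaining decay by dividing out a zero is also a familiar
device in Beurling's theory. The closest precedent for our necessity argument is
\cite{OU15a,OU18}, where sampling near the critical density is reduced to a
problem on polynomials and tied to the logarithmic growth of Lebesgue constants
found by Faber \cite{Fab14}. The harmonic series in the proof of
Theorem~\ref{strict} is the same phenomenon. We have not found
\eqref{pointwise} or Lemma~\ref{wrap} in the literature.

The construction in Lemma~\ref{wrap} prescribes the zeros of a polynomial in one
variable. It is therefore not a substitute for the Hilbert space methods when the
spectrum is disconnected \cite{Lan67,NO12} or when the circle is replaced by a
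sphere \cite{Mar07}.

\end{document}
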